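\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ho}{\Big(\frac{d}{dt}-\Delta\Big)}

\begin{document}

\title[Capillary spacelike MCF in a convex cone]{A short proof of convergence for capillary spacelike mean curvature flow in a convex cone}
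\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klingenberg, Lambert and Scheuer showed that a spacelike, strictly mean convex radial graph which meets a strictly convex cone in three-dimensional Minkowski space at a constant angle flows by mean curvature for all time and rescales to a self-expander. We give a short proof. One maximum principle argument for a weighted support function replaces their separate gradient estimates for Riemannian and Lorentzian cones. It uses only the sign of the curvature of the cone, so the convexity need not be strict.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns spacelike discs which move by mean curvature inside a cone of Minkowski space and meet its boundary $\Si$ at a constant angle. Long time existence and convergence were proved by W.~Klingenberg, B.~Lambert and J.~Scheuer \cite{KLS}. Most of their work goes into the gradient estimate, whose meaning depends on the signature of $\Si$. If $\Si$ is Lorentzian, the disc must be kept from becoming null. If $\Si$ is Riemannian, it must be kept from becoming tangent to a ray of the cone. We show that one computation does both.

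Write $\R^3_1=\R^2\oplus\R e_3$ with $\ip{e_3}{e_3}=-1$. Let $\Om\subset\R^2$ be a smooth, bounded, convex domain with $0\in\Om$ and outer unit normal $N$, and put
\[
\cC=\{r(\xi+e_3): r>0,\ \xi\in\Om\},\qquad \Si=\del\cC\setminus\{0\}.
\]
We assume that $\Si$ is nondegenerate, which means $N\cdot\xi\neq1$ on $\del\Om$. Its unit normal along the ray over $\xi\in\del\Om$, and the sign of that normal, are
\begin{equation}\label{eq:mu}
\mu=\frac{N+(N\cdot\xi)e_3}{\sqrt{|1-(N\cdot\xi)^2|}},\qquad
\si=\ip\mu\mu=
\begin{cases}
+1,& N\cdot\xi<1\quad(\Si\text{ Lorentzian}),\\
-1,& N\cdot\xi>1\quad(\Si\text{ Riemannian}).
\end{cases}
\end{equation}
Fix $\al\in\R$, with $\al>1$ if $\si=-1$. With $\nu$ the future directed unit normal of $M_t=x(\ov\Om,t)$, the flow starting from $M_0$ is
\begin{equation}\label{eq:MCF}
\begin{cases}
(\del_tx)^\perp=H\nu&\text{on }\Om\times[0,T),\\
x\in\Si,\quad-\ip\nu\mu=\al&\text{on }\del\Om\times[0,T).
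\end{cases}
\end{equation}

\begin{defn}
A surface $M$ is \emph{graphical} if it is the image of $x(\xi)=u(\xi)(\xi+e_3)$ for a positive function $u\in C^{2+\theta}(\ov\Om)$, where $0<\theta<1$. A spacelike $M$ is \emph{$\al$-capillary} if the second line of \eqref{eq:MCF} holds on $\del M$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\cC$ be a convex cone with nondegenerate boundary as above. Let $M_0$ be spacelike, graphical and $\al$-capillary, with $H>0$. Then:
\begin{enumerate}
\item Problem \eqref{eq:MCF} has a unique spacelike graphical solution with $T=\infty$, and $M_t$ eventually leaves every compact subset of $\R^3_1$.
\item The surfaces $\wt M_t=(1+t)^{-1/2}M_t$ remain in a bounded set. As $t\to\infty$ they converge, smoothly up to the boundary, to a spacelike, graphical, $\al$-capillary surface $M_\infty$ for which $\sqrt t\,M_\infty$, $t>0$, solves \eqref{eq:MCF}.
\end{enumerate}
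\end{thm}

\begin{rem}
When $\del\Om$ has positive curvature, this is \cite[Theorem 1.2]{KLS}. Here the curvature may vanish, so $\Si$ may contain planar pieces. The rate of convergence and the regularity at $t=0$ obtained in \cite[Theorem 7.2]{KLS} are part of Theorem \ref{thm:PDE}.
\end{rem}

Spacelike mean curvature flow was studied by K.~Ecker and G.~Huisken \cite{EH} and, with Dirichlet data, by Ecker \cite{Ecker}. Lambert treated perpendicular contact with a Lorentzian cone in all dimensions \cite{LambertCone}, and general angles in a strictly convex cylinder in $\R^3_1$ \cite{LambertAngle}. The latter is a Minkowski version of the theorem of S.~Altschuler and L.~Wu \cite{AW}. For the elliptic capillary problem in a round cylinder of any dimension, see the recent work of L.~Maniscalco \cite{Maniscalco}.

Our argument is built on the support function $S=-\ip x\nu$, which has to be bounded above if $\si=1$ and below if $\si=-1$. On the rescaled flow we consider a maximum of
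\[
\si\Big(\log S+\frac K2\ip xx\Big),
\]
where $K$ is a constant. For a suitable $K$, convexity of the cone forces the whole gradient to vanish at a large maximum, even if it lies on the boundary. Then the tangential part of $x$ is a principal direction with known curvature. In dimension two $H$ determines the other principal curvature, and the evolution equation gives a contradiction. In comparison, \cite[Sections 3, 5 and 6]{KLS} use two test functions, boundary derivative formulae for $H$, $S$ and $\ip\nu{e_3}$, and a quantitative lower bound for the second fundamental form of $\Si$. We need one test function, one boundary formula and no such bound.

Several ingredients are known. The reduction to a scalar equation, the estimates of Section \ref{sec:initial} and the concluding argument follow \cite{KLS}. The bound on $H/S$ goes back to \cite{LambertCone}; we obtain it by differentiating the scalar problem in time, as in \cite{AW}. The use of a tangential critical point and the value of $H$ to eliminate second derivatives at the boundary is due to \cite{AW}, and also appears in \cite{LambertAngle,KLS}. Exponential weights in spacelike gradient estimates go back to R.~Bartnik \cite{Bartnik}, and test functions combining $\log S$ with a function of $\ip xx$ are familiar for closed star-shaped hypersurfaces in Euclidean space, see for instance \cite{GLM}. The contribution here is that such a weight gives the capillary boundary term the right sign, and settles both signatures together.

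Section \ref{sec:coordinates} sets up the scalar problem and states the general parabolic theory which we quote. Section \ref{sec:boundary} contains the boundary formula, and Section \ref{sec:initial} the bounds on speed and height. The estimate for $S$ is proved in Section \ref{sec:support}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. No result of \cite{KLS} is assumed.

\section{The flow in cone coordinates}\label{sec:coordinates}

\subsection*{Spacelike radial graphs}
On a spacelike surface with induced metric $g$ we write $W^\top=W+\ip W\nu\nu$, $A=d\nu$, $h=\ip{A\,\cdot}{\cdot}$, $H=\operatorname{tr}A$ and
\[
S=-\ip x\nu,\qquad q=\ip xx,\qquad v=-\ip{e_3}\nu\geq1.
\]
Then
\begin{equation}\label{eq:basic}
x=x^\top+S\nu,\qquad|x^\top|^2=q+S^2,\qquad\nabla S=-Ax^\top,\qquad\nabla q=2x^\top.
\end{equation}
The $\R^2$-component of $\nu$ has length less than $v$, so
\begin{equation}\label{eq:tilt}
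(r-|z|)\,v\leq-\ip{z+re_3}\nu\leq(r+|z|)\,v\qquad\text{for }z\in\R^2,\ r\in\R.
\end{equation}

For a graph, put $\rho=\log u$. The partial derivatives of $x=e^\rho(\xi+e_3)$ are
\[
x_i=\rho_ix+ue_i,\qquad x_{ij}=(\rho_{ij}-\rho_i\rho_j)x+\rho_ix_j+\rho_jx_i.
\]
Let $n(\xi,p)=p+(1+\xi\cdot p)e_3$. At $p=D\rho$ we have $\ip nx=-u$ and $\ip n{x_i}=0$. The graph is spacelike exactly when $n$ is everywhere timelike. In that case $n$ is future directed, because it is so at $\xi=0$. Spacelikeness therefore means that $(\xi,D\rho)$ takes values in
\[
U=\{(\xi,p)\in\ov\Om\times\R^2:|p|<1+\xi\cdot p\}.
\]
With $\|n\|=\sqrt{-\ip nn}$ we obtain
\begin{equation}\label{eq:graph}
\nu=\frac n{\|n\|},\qquad S=\frac u{\|n\|}>0,\qquad h_{ij}=-\ip{x_{ij}}\nu=S(\rho_{ij}-\rho_i\rho_j).
\end{equation}

\begin{lemma}\label{lem:compact}
If $v\leq C$ and $u/S\leq C$, then $(\xi,D\rho)$ lies in a compact subset of $U$ which depends only on $C$ and $\Om$.
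\end{lemma}

\begin{proof}
By \eqref{eq:graph}, $|D\rho|\leq v\|n\|=vu/S\leq C^2$. By \eqref{eq:tilt}, $\|n\|^{-1}=S/u\leq(1+|\xi|)C$.
\end{proof}

\subsection*{The scalar problem}
We have $g^{ij}=e^{-2\rho}a^{ij}(\xi,D\rho)$, where $a^{ij}$ is smooth and positive definite on $U$. Since $(\del_tx)^\perp=\rho_tS\nu$, for graphs \eqref{eq:MCF} becomes
\begin{equation}\label{eq:rho}
\begin{cases}
\rho_t=H/S=e^{-2\rho}a^{ij}(\xi,D\rho)(\rho_{ij}-\rho_i\rho_j)&\text{in }\Om,\\
b(\xi,D\rho)=0&\text{on }\del\Om,
\end{cases}
\end{equation}
where $b(\xi,p)=\al+\ip n\mu/\|n\|$. The rescaled surfaces correspond to $\wt\rho=\rho-\frac12\log(1+t)$. In the time $\tau=\log(1+t)$ this function solves the autonomous problem
\begin{equation}\label{eq:rescaled}
\begin{cases}
\wt\rho_\tau=e^{-2\wt\rho}a^{ij}(\xi,D\wt\rho)(\wt\rho_{ij}-\wt\rho_i\wt\rho_j)-\frac12&\text{in }\Om,\\
b(\xi,D\wt\rho)=0&\text{on }\del\Om.
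\end{cases}
\end{equation}

\begin{lemma}[Obliqueness]\label{lem:oblique}
We have $N\cdot b_p>0$ wherever $b=0$.
\end{lemma}

\begin{proof}
The vector $N^i\del_{p_i}n=N+(N\cdot\xi)e_3$ is a positive multiple of $\mu$. Hence $N^i\del_{p_i}(n/\|n\|)$ is a positive multiple of $\mu^\top$. Where $b=0$ we have $\ip{\mu^\top}\mu=\si+\al^2>0$.
\end{proof}

\subsection*{Parabolic theory}
Apart from the maximum principle, we use only the following standard facts, on which \cite{KLS} also relies.

\begin{thm}\label{thm:standard}
Consider the problem
\[
f_\tau=Q^{ij}(\xi,f,Df)f_{ij}+Q^0(\xi,f,Df)\ \text{ in }\Om,\qquad B(\xi,Df)=0\ \text{ on }\del\Om,
\]
with smooth, globally defined coefficients, $(Q^{ij})$ positive definite and $N\cdot B_p>0$.
\begin{enumerate}[(i)]
\item Let $k\geq0$, and let $f_0\in C^{2k+2+\theta}(\ov\Om)$ satisfy the compatibility conditions $\del_\tau^jB(\xi,Df)|_{\tau=0}=0$ for $0\leq j\leq k$. Then for a short time there is a unique solution of class $C^{2k+2+\theta;\,k+1+\theta/2}$ with initial value $f_0$. It is smooth on $\ov\Om$ for $\tau>0$.
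\item If $|f|+|Df|$ is bounded for a solution on $\ov\Om\times[0,T_*)$, where $T_*\leq\infty$, then each derivative of $f$ is bounded on $\ov\Om\times[\epsilon,T_*)$ for every $\epsilon>0$.
\end{enumerate}
\end{thm}

For (i), see \cite[Section 8.5]{Lunardi} and the linear theory in \cite[Theorem IV.5.3]{LSU}. Part (ii) consists of the H\"older estimates for nonlinear oblique problems \cite[Chapters XII--XIV]{Lieberman}, \cite{Uraltseva}, followed by Schauder estimates.

Theorem \ref{thm:standard} applies to \eqref{eq:rescaled} as long as $(\xi,D\rho)$ stays in a compact subset of $U$, because the coefficients can be modified away from that set. Indeed, $a^{ij}$ can be interpolated with $\delta^{ij}$. Moreover, $U$ is convex in $p$, so by Lemma \ref{lem:oblique} the function $b(\xi,\cdot)$ has at most one zero on each line parallel to $N$. By the implicit function theorem, $b=0$ is equivalent to $p\cdot N=\psi(\xi,p-(p\cdot N)N)$, with $\psi$ smooth on an open subset of $T\del\Om$, and we multiply $\psi$ by a cut-off function.

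In particular, \eqref{eq:rho} has a unique spacelike solution on a maximal interval $[0,T)$.

\section{A boundary identity}\label{sec:boundary}

Let $M$ be spacelike, graphical and $\al$-capillary. Along $\del M$, let $\ga$ be a unit tangent vector and let a dot denote the derivative in the direction $\ga$. Put
\[
\be=|\mu^\top|=\sqrt{\al^2+\si},\qquad\eta=\mu^\top/\be,\qquad\text{so that}\qquad\mu=\be\eta+\al\nu.
\]
Fix a point of $\del M$ and the normal $\mu$ there. By \eqref{eq:mu} and the convexity of $\Om$, the linear function $\ip\cdot\mu$ is nonpositive on $\ov\cC$ and vanishes at that point. Since $\ip\eta\mu=\be>0$, the unit conormal $\eta$ points outwards. Restricting the same function to $\del M$ gives
\begin{equation}\label{eq:convex}
\kappa:=\ip{\dot\mu}\ga=-\ip\mu{\dot\ga}\geq0.
\end{equation}
Write $x^\top=X\ga+Y\eta$. From $\ip x\mu=0$ and \eqref{eq:basic} we get
\begin{equation}\label{eq:XY}
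Y=\frac{\al S}\be,\qquad X^2=q+\frac{\si S^2}{\be^2}.
\end{equation}
The case $\si=1$, $\la=0$ of the next formula is equivalent to \cite[Lemma 6.1]{KLS}.

\begin{lemma}\label{lem:boundary}
Let $\la\in\R$ and $V=\la x^\top-Ax^\top$. At a point of $\del M$ where $X\neq0$ and $\ip V\ga=0$,
\[
\si\ip V\eta=\frac{\si\al S}\be(2\la-H)-\frac{\be\kappa}S|x^\top|^2.
\]
\end{lemma}

\begin{proof}
Differentiating $\ip\mu\nu=-\al$, $\ip\mu\mu=\si$ and $\ip\mu x=0$ along $\del M$ gives, in turn,
\[
\ip{\dot\mu}\nu=-\be h(\ga,\eta),\qquad\ip{\dot\mu}\eta=\al h(\ga,\eta),\qquad0=\ip{\dot\mu}x=\kappa X+(\al Y-\be S)h(\ga,\eta).
\]
Since $\al Y-\be S=-\si S/\be$, this shows that $h(\ga,\eta)=\si\be\kappa X/S$. Expanding $V$ in the frame $\ga,\eta$ and using $H=h(\ga,\ga)+h(\eta,\eta)$, we also have
\[
X\ip V\eta+Y\ip V\ga=XY(2\la-H)-(X^2+Y^2)\,h(\ga,\eta).
\]
Now substitute for $h(\ga,\eta)$, divide by $\si X$ and use \eqref{eq:XY}.
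\end{proof}

\section{Preliminary estimates}\label{sec:initial}

From now on the hypotheses of Theorem \ref{thm:main} hold, and all estimates are on $\ov\Om\times[0,T)$. Constants depend only on $\Om$, $\al$ and $M_0$.

Let $\frac d{dt}=\del_t-\rho_t\nabla_{x^\top}$ be the time derivative along the normal motion. Then $\frac d{dt}x=H\nu=\Delta x$ and $\frac d{dt}\nu=\nabla H$, while the Codazzi equation gives $\Delta\nu=\nabla H+|A|^2\nu$. The product rule yields the usual evolution equations
\begin{equation}\label{eq:evolution}
\ho v=-|A|^2v,\qquad\ho S=2H-|A|^2S,\qquad\ho q=-4.
\end{equation}
We put $w=H/S=\rho_t$. The values of $S$, $q$ and $w$ on $\wt M_t$ are
\[
\wt S=\frac S{\sqrt{1+t}},\qquad\wt q=\frac q{1+t}=e^{2\wt\rho}(|\xi|^2-1),\qquad\wt w=(1+t)w=\wt\rho_\tau+\frac12.
\]

\begin{lemma}[Speed and height]\label{lem:speed}
There are constants $C,L>0$ such that
\[
|\wt\rho_\tau|\leq Ce^{-\tau},\qquad|\wt\rho|\leq C,\qquad0<\wt w\leq L,\qquad|\wt q|\leq L.
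\]
\end{lemma}

\begin{proof}
The function $w$ is continuous up to $t=0$, where it is positive. Differentiating \eqref{eq:rho} for $t>0$ gives
\[
w_t=g^{ij}w_{ij}+Z^iw_i-2w^2\ \text{ in }\Om,\qquad b_p\cdot Dw=0\ \text{ on }\del\Om,
\]
with coefficients that are bounded on compact subintervals of $[0,T)$. The boundary condition is oblique by Lemma \ref{lem:oblique}. For each $c>0$ the function $1/(2(t+c))$ solves the same problem. By the comparison principle,
\[
\frac1{2(t+c_1)}\leq w\leq\frac1{2(t+c_2)},
\]
where $c_1,c_2>0$ are chosen so that this holds at $t=0$. Hence $\wt w>0$ and $|\wt\rho_\tau|=|\wt w-\frac12|\leq Ce^{-\tau}$. Integration in $\tau$ bounds $\wt\rho$, and therefore $\wt q$.
\end{proof}

\begin{lemma}[Tilt in a Riemannian cone]\label{lem:tilt}
If $\si=-1$, there are constants $C,\delta>0$ such that $v\leq C$ and $\wt q+2\wt S^2\geq2\delta$.
\end{lemma}

\begin{proof}
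Since $N\cdot\xi>1$, \eqref{eq:mu} and \eqref{eq:tilt} give $\al=-\ip\mu\nu\geq cv$ on $\del M_t$, with $c>0$. By \eqref{eq:evolution} and the maximum principle, $v\leq C$ everywhere. Next, $|e_3^\top|^2=v^2-1$, so
\[
u=-\ip x{e_3}=Sv-\ip{x^\top}{e_3^\top}\leq v(S+|x^\top|)\leq C\sqrt{2(q+2S^2)}.
\]
The second claim now follows from the lower bound for $\wt\rho$.
\end{proof}

\section{The support function estimate for both signatures}\label{sec:support}

\begin{prop}\label{prop:support}
There is a constant $C$ such that $\wt S^{\,\si}\leq C$.
\end{prop}

\begin{proof}
Fix a constant $K$ with
\begin{equation}\label{eq:K}
|K|\geq L+1,\qquad\si\al K\leq0.
\end{equation}
If $\si=-1$, then $K>0$, and we take $K$ so large that also $K(K-\frac12)\delta\geq2K+1$. Define
\[
F=\log\wt S+\frac K2\,\wt q,\qquad
E=-\wt S^2(\wt w-K)^2+K\Big(K-\frac12\Big)\wt q+2\wt w-2K-\frac12.
\]
The expression $E$ will arise from the evolution of $F$. There is a constant $\Lambda$ such that
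\begin{equation}\label{eq:large}
\wt S^{\,\si}\geq\Lambda\qquad\Longrightarrow\qquad\wt q+\frac{\si\wt S^2}{\be^2}>0\quad\text{and}\quad\si E<0.
\end{equation}
Indeed, if $\si=1$, then $\wt S$ is large, while $\wt q$ and $\wt w$ are bounded and $|\wt w-K|\geq1$. If $\si=-1$, then $\wt S$ is small, so $\wt q\geq\delta$ by Lemma \ref{lem:tilt}, and $E\geq\frac12-K^2\wt S^2>0$.

Let $T'<T$. Suppose that $\si F$ attains its maximum over $\ov\Om\times[0,T']$ at a point $(\xi,t)$ where $t>0$ and $\wt S^{\,\si}\geq\Lambda$. We compute at this point. By \eqref{eq:basic},
\begin{equation}\label{eq:gradF}
S\nabla F=\la x^\top-Ax^\top,\qquad\la=\frac{KS}{1+t}.
\end{equation}

We claim that $\nabla F=0$. This is clear if $\xi\in\Om$. If $\xi\in\del\Om$, then $\nabla_\ga F=0$, and $X\neq0$ by \eqref{eq:XY} and \eqref{eq:large}. Since $\eta$ points outwards, Lemma \ref{lem:boundary} and \eqref{eq:convex} give
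\[
0\leq\si\nabla_\eta F\leq\frac{\si\al}\be(2\la-H)=\frac S{\be(1+t)}\,\si\al\,(2K-\wt w)\leq0.
\]
The last inequality holds by \eqref{eq:K}, because $2K-\wt w$ has the sign of $K$. This proves the claim.

By Taylor's formula, the Hessian of $\si F$ is now nonpositive on all directions pointing into $\Om$. These include an open half-plane, so it is nonpositive on all directions. Also $\si\frac d{dt}F=\si\del_tF\geq0$. Therefore
\begin{equation}\label{eq:sign}
\si\ho F\geq0.
\end{equation}

On the other hand, $\si/\be^2\leq1$, so \eqref{eq:large} gives $|x^\top|^2=q+S^2>0$. By \eqref{eq:gradF}, $x^\top$ is an eigenvector of $A$ with eigenvalue $\la$, and the other eigenvalue is $H-\la$. Thus
\[
(1+t)|A|^2=\wt S^2\big(K^2+(\wt w-K)^2\big),\qquad(1+t)|\nabla\log S|^2=K^2(\wt q+\wt S^2).
\]
Together with \eqref{eq:evolution}, this gives
\[
(1+t)\ho F=(1+t)\big(|\nabla\log S|^2-|A|^2\big)+2\wt w-\frac12-2K-\frac K2\,\wt q=E.
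\]
Since $\si E<0$, this contradicts \eqref{eq:sign}.

Hence at the maximum of $\si F$ either $t=0$ or $\wt S^{\,\si}<\Lambda$. As $|\wt q|\leq L$ and $T'$ was arbitrary,
\[
\wt S^{\,\si}\leq e^{|K|L}\max\Big\{\Lambda,\ \max_{M_0}S^\si\Big\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove the result for the scalar problem, including the regularity at the initial time.

\begin{thm}\label{thm:PDE}
Under the hypotheses of Theorem \ref{thm:main}:
\begin{enumerate}
\item The unique spacelike solution $\wt\rho$ of \eqref{eq:rescaled} exists for all $\tau\geq0$ and is bounded. Each of its derivatives is bounded on $\ov\Om\times[\epsilon,\infty)$ for every $\epsilon>0$. If the initial value lies in $C^{2k+2+\theta}(\ov\Om)$ and is compatible to order $k$, then $\wt\rho\in C^{2k+2+\theta;\,k+1+\theta/2}(\ov\Om\times[0,\infty))$.
\item As $\tau\to\infty$, $\wt\rho$ converges in $C^\infty(\ov\Om)$ to a spacelike stationary solution $\rho_\infty$ of \eqref{eq:rescaled}, and $|\wt\rho-\rho_\infty|\leq Ce^{-\tau}$.
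\end{enumerate}
\end{thm}

\begin{proof}
Since $S/u=e^{-\wt\rho}\wt S$, Lemma \ref{lem:speed} and Proposition \ref{prop:support} give $(S/u)^\si\leq C$. If $\si=-1$, this bounds $u/S$, and $v$ is bounded by Lemma \ref{lem:tilt}. If $\si=1$, then $R=\max_{\ov\Om}|\xi|<1$, because $|\xi|=N\cdot\xi$ where this maximum is attained. So \eqref{eq:tilt} gives
\[
1-R\leq(1-R)v\leq S/u\leq C,
\]
and again $v$ and $u/S$ are bounded. By Lemma \ref{lem:compact}, in both cases $(\xi,D\wt\rho)$ stays in a fixed compact subset of $U$.

As $\wt\rho$ is bounded, Theorem \ref{thm:standard}(ii) bounds all its derivatives away from $\tau=0$. If $T$ were finite, the solution would extend smoothly to $t=T$ and be spacelike there. Theorem \ref{thm:standard}(i) would then continue it beyond $T$. Hence $T=\infty$. The regularity near $\tau=0$ is that of Theorem \ref{thm:standard}(i), so (1) is proved.

Integrating $|\wt\rho_\tau|\leq Ce^{-\tau}$ gives a limit $\rho_\infty$ with $|\wt\rho-\rho_\infty|\leq Ce^{-\tau}$. By the derivative bounds and the Arzel\`a--Ascoli theorem, the convergence is smooth. The points $(\xi,D\rho_\infty)$ lie in the same compact subset of $U$, so $\rho_\infty$ is spacelike. Passing to the limit in \eqref{eq:rescaled}, where $\wt\rho_\tau\to0$, proves (2).
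\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:PDE} gives existence, uniqueness, boundedness of $\wt M_t$, and smooth convergence to the radial graph $M_\infty$ of $e^{\rho_\infty}$. The $e_3$-coordinate on $M_t$ is $u=e^{\wt\rho}\sqrt{1+t}\geq c\sqrt{1+t}$ with $c>0$, so $M_t$ leaves every compact set. Finally, since $\rho_\infty$ is stationary for \eqref{eq:rescaled}, the function $\rho_\infty+\frac12\log t$ solves \eqref{eq:rho}. That is, $\sqrt t\,M_\infty$ solves \eqref{eq:MCF}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
S.~J. Altschuler and L.~F. Wu, \emph{Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 101--111.

\bibitem{Bartnik}
R.~Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{94} (1984), 155--175.

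\bibitem{Ecker}
K.~Ecker, \emph{Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space}, J. Differential Geom. \textbf{46} (1997), 481--498.

\bibitem{EH}
K.~Ecker and G.~Huisken, \emph{Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes}, Comm. Math. Phys. \textbf{135} (1991), 595--613.

\bibitem{GLM}
P.~Guan, C.~Lin and X.-N. Ma, \emph{The existence of convex body with prescribed curvature measures}, Int. Math. Res. Not. IMRN (2009), no.~11, 1947--1975.

\bibitem{KLS}
W.~Klingenberg, B.~Lambert and J.~Scheuer, \emph{A capillary problem for spacelike mean curvature flow in a cone of Minkowski space}, J. Evol. Equ. \textbf{25} (2025), Paper No.~15. Statement numbers refer to arXiv:2304.02414.

\bibitem{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr., vol.~23, American Mathematical Society, 1968.

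\bibitem{LambertCone}
B.~Lambert, \emph{The perpendicular Neumann problem for mean curvature flow with a timelike cone boundary condition}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3373--3388.

\bibitem{LambertAngle}
B.~Lambert, \emph{A remark on gradient estimates for spacelike mean curvature flow with boundary conditions}, arXiv:1610.02202.

\bibitem{Lieberman}
G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Lunardi}
A.~Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.

\bibitem{Maniscalco}
L.~Maniscalco, \emph{Spacelike graphs with prescribed mean curvature and capillary boundary datum}, arXiv:2611.37745.

\bibitem{Uraltseva}
N.~N. Ural'tseva, \emph{Nonlinear oblique boundary value problem for parabolic equations}, Zap. Nauchn. Sem. LOMI \textbf{188} (1991), 143--158; English transl., J. Math. Sci. \textbf{70} (1994), 1817--1827.

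\end{thebibliography}

\end{document}
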